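\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\weak}{\rightharpoonup}

\title[Rod and homogenization limits for reinforced materials]{A short common proof of the rod and homogenization limits for elastic materials reinforced by stiff fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paroni and Sili found the non-local limits of two linearly elastic composites made of stiff fibers and of a matrix that is softer by a factor $\eps^2$. The first is a thin rod, and the second is a periodic bundle of such rods. We give a short, self-contained proof of both theorems, for anisotropic and inhomogeneous materials.

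For the rod, one orthogonal projection on the cross-section yields both the a priori estimate and the limit strain. The homogenization problem is then the rod problem, with a parameter, restricted to a subspace. Korn's inequality is used only on fixed domains. All the two-scale convergences that we obtain are strong.
\end{abstract}

\maketitle

\section{\bf Introduction}

A stiff fiber with a soft coating does not deform like a single beam. The fiber stretches, bends and twists as beam theory predicts, while the coating can slide along it under an axial load. When many coated fibers are packed together, their bending stiffness survives on the macroscopic scale as a second gradient term.

Paroni and Sili proved this in two theorems, one for a thin rod and one for a periodic bundle of rods \cite[Theorems 3.1 and 3.5]{PS}. Their proof treats the two problems in turn. For the rod, the a priori bound takes seven lemmas, one of which is the thin-domain Korn inequality of \cite{ABP}. The limits of the twist and of most of the fiber strain are quoted from earlier work, including \cite{MS,CS}. For the bundle, the estimates and the compactness argument are done again, and the fiber strain is again taken from \cite{CS}. The test functions then produce extra terms, which are cancelled by moment identities for the limit stress.

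We prove both theorems at once, with none of these imported results. The proof rests on three observations.
\begin{enumerate}
\item Project the shear strain of the fiber orthogonally to gradients on the cross-section. The singular terms disappear and an exact $x_3$-derivative remains, see \eqref{key}. This identity bounds the twist, gives its boundary conditions and identifies the limit shear strain.
\item After unfolding, the bundle is a family of rods that match along their sides. The estimate and the compactness for one rod therefore apply unchanged.
\item If the slow variable of a test function is frozen on each fiber, then on that fiber it is exactly a test function for the rod. No extra terms arise.
\end{enumerate}

A few details of the statements printed in \cite{PS} need correction: a missing factor $\eps$, a normalization, and two regularity conditions in the homogenized space. Remarks \ref{remrod}, \ref{remhom} and \ref{example} list the corrections and show that they are necessary.

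We now describe the related work and what we take from it. Second gradient and non-local limits of fibered elastic media were obtained in \cite{PiS,BB,BG,CS}, and torsion effects were studied in \cite{Be}. Quantitative results are known for different problems, namely rods of moderate contrast \cite{CVZ} and scalar equations with anisotropic fibers \cite{CK}. We know of no other proof of the two theorems considered here.

The form of the rod test functions comes from \cite{MS,PS}. Summing Korn's inequality over short slabs is a standard device, also used in \cite{PS}. Our splitting of the displacement is a rudimentary version of those in \cite{Gr}, and the projection in (1) is the one behind Saint-Venant's torsion problem. Unfolding is taken from \cite{CDG}; it was applied to arrays of beams in \cite{GMO}. Approximations of the identity that are constant on the fibers, as in (3), were used for rigid fibers in \cite{EKR}. Lemma \ref{conv} is the usual argument for Mosco convergence \cite{Mo}.

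Section \ref{setting} describes the two problems and Section \ref{results} states the theorems. They are proved in Sections \ref{rod} and \ref{hom}.

\section{\bf Notation and setting of the problems}\label{setting}

Greek indices range over $\{1,2\}$. For a vector $\varphi\in\R^3$ we put $\varphi'=(\varphi_1,\varphi_2)$; a prime never denotes a derivative. For $y\in\R^2$ we put $y^R=(-y_2,y_1)$. The symmetric gradient is $E$, the gradient in $x'$ is $\nabla'$, and $\nabla_y$, $E^y$ are the gradient and the symmetric gradient in $y$. Symmetric $3\times3$ matrices are written in blocks as
$$
[B;\,s;\,c]:=\begin{pmatrix}B& s/2\\ s^T/2&c\end{pmatrix},
\qquad B\in\R^{2\times2}_{\rm sym},\quad s\in\R^2,\quad c\in\R .
$$
We set $I=(0,\ell)$. On a cylinder over $I$, the space $H^1_{dd}$ consists of the $H^1$ vector fields that vanish at $x_3=0$ and $x_3=\ell$. An \emph{elasticity tensor} is a bounded measurable field $\Cbb$ of symmetric linear maps of $\R^{3\times3}_{\rm sym}$ such that $\Cbb G\cdot G\ge\lambda|G|^2$, with $\lambda>0$. Throughout, $\eps\in(0,1]$ runs through a sequence tending to zero, and $C$ does not depend on $\eps$.

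We use Korn's inequality in the following form. Let $O\subset\R^n$ be a bounded Lipschitz domain. Let $N$ be a continuous seminorm on $H^1(O;\R^n)$ that vanishes on no nonzero infinitesimal rigid displacement. Then
\begin{equation}\label{korn}
\|V\|_{H^1(O)}\le C\big(\|EV\|_{L^2(O)}+N(V)\big).
\end{equation}
Indeed, there is a rigid $R$ with $\|V-R\|_{H^1}\le C\|EV\|_{L^2}$, see \cite[Ch.~I, \S2]{OSY}, and $\|R\|_{H^1}\le CN(R)$ by finite dimensionality.

\subsection{The rod problem}

Let $D\subset\subset S\subset\R^2$ be bounded Lipschitz domains, with $\int_Dy\,dy=0$. The rescaled rod, the fiber and the matrix are
$$
Q=S\times I,\qquad F=D\times I,\qquad M=Q\setminus\bar F ,
$$
with points $(y,x_3)$. The scaled strain and the weighted strain are
$$
E^\eps\varphi=\big[\eps^{-2}E^y\varphi';\ \eps^{-1}(\nabla_y\varphi_3+\partial_3\varphi');\ \partial_3\varphi_3\big],
\qquad
\cE_\eps\varphi=(\chi_F+\eps\chi_M)E^\eps\varphi .
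$$
Given an elasticity tensor $\Cbb$ on $Q$ and $f\in L^2(Q;\R^3)$, let $u^\eps\in H^1_{dd}(Q)$ solve
\begin{equation}\label{rodpb}
\int_Q\Cbb\,\cE_\eps u^\eps\cdot\cE_\eps\varphi=\int_Qf\cdot\varphi
\qquad\forall\varphi\in H^1_{dd}(Q).
\end{equation}

\subsection{The homogenization problem}

Now $S=Y=(-\frac12,\frac12)^2$, and $D$ is the disk of radius $r<\frac12$ centered at $0$. Let $\omega=(-\ell,\ell)^2$ and $\Omega=\omega\times I$. We take $\eps$ such that $\omega$ is tiled exactly by cells $\eps(i+Y)$, $i\in\mathbb Z^2$. The fibers $\eps(i+D)\times I$ form the set $F_\eps$, and $M_\eps=\Omega\setminus\bar F_\eps$. The subscript $\#$ denotes $Y$-periodicity.

Let $\Cbb\in L^\infty(\Omega;C_\#(Y))$ be an elasticity tensor, and let $f_i\in L^2(\Omega;C_\#(Y))$. Let $u^\eps\in H^1_{dd}(\Omega)$ solve, for all $\phi\in H^1_{dd}(\Omega)$,
\begin{equation}\label{hompb}
\int_\Omega(\chi_{F_\eps}+\eps^2\chi_{M_\eps})\,\Cbb\big(x,\tfrac{x'}\eps\big)Eu^\eps\cdot E\phi
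=\int_\Omega f\big(x,\tfrac{x'}\eps\big)\cdot(\eps\phi',\phi_3).
\end{equation}
Both \eqref{rodpb} and \eqref{hompb} are uniquely solvable, by \eqref{korn} and the Lax--Milgram theorem.

A sequence $g^\eps\in L^2(\Omega)$ \emph{two-scale converges} to $g\in L^2(\Omega\times Y)$ if $\int_\Omega g^\eps\psi(x,x'/\eps)\to\int_{\Omega\times Y}g\psi$ for all $\psi\in L^2(\Omega;C_\#(Y))$, see \cite{Al}. It does so \emph{strongly} if, moreover, $\int_\Omega g^\eps h^\eps\to\int_{\Omega\times Y}gh$ whenever $h^\eps$ two-scale converges to $h$.

\section{\bf Main results}\label{results}

\subsection{The rod problem}

Let $H^1_m(D)$ be the space of $H^1$ functions with zero mean, and set
$$
W=\Big\{w\in H^1_m(D)^2:\int_Dw\cdot y^R\,dy=0\Big\},\qquad
Z=\{z\in H^1(S)^3: z=0\text{ in }D\}.
$$
Let $\cX$ be the Hilbert space of tuples $X=(\xi,\vartheta,v,w,z)$ with
$$
\xi_1,\xi_2\in H^2_0(I),\qquad \xi_3,\vartheta\in H^1_0(I),\qquad
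(v,w,z)\in L^2(I;H^1_m(D)\times W\times Z).
$$
To each $X$ we associate the fields
\begin{gather*}
U_X=(\xi',\ \xi_3-y\cdot\partial_3\xi'+z_3),\qquad q_X=\vartheta y^R+z',\\
\cE X=\begin{cases}
\big[E^yw;\ \partial_3\vartheta\,y^R+\nabla_yv;\ \partial_3\xi_3-y\cdot\partial_3^2\xi'\big]&\text{in }F,\\[2pt]
\big[E^yz';\ \nabla_yz_3;\ 0\big]&\text{in }M.
\end{cases}
\end{gather*}

\begin{thm}\label{thmrod}
There is a unique $X\in\cX$ such that
$$
\int_Q\Cbb\,\cE X\cdot\cE\bar X=\int_Qf\cdot U_{\bar X}\qquad\forall\bar X\in\cX .
$$
The solutions of \eqref{rodpb} satisfy
\begin{gather*}
u^\eps_\alpha\to\xi_\alpha\ \text{ in }H^1(Q),\qquad
u^\eps_3\to\xi_3-y\cdot\partial_3\xi'+z_3\ \text{ in }L^2(I;H^1(S)),\\
E^\eps u^\eps\to\cE X\ \text{ in }L^2(F),\qquad
\eps E^\eps u^\eps\to\cE X\ \text{ in }L^2(M).
\end{gather*}
\end{thm}

\begin{rem}\label{remrod}
This is \cite[Theorem 3.1]{PS}, where the fields called $u$ and $v$ are $(\xi',\xi_3-y\cdot\partial_3\xi')$ and $(\vartheta y^R,v)$. We have made two corrections. First, $w$ has zero mean; otherwise it is unique only up to a function of $x_3$. Second, the last convergence carries a factor $\eps$. This factor appears in \cite[Lemmas 4.9 and 4.10]{PS} but is missing from the printed theorem. It is needed, since $\cE X\not\equiv0$ in $M$ whenever $f_3\not\equiv0$ there.
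\end{rem}

\subsection{The homogenization problem}

Take $S=Y$, and let $X\in L^2(\omega;\cX)$, so that all the entries of $X$ also depend on $x'\in\omega$. We say that $X\in\cX^h$ if $\xi_1,\xi_2\in H^1(\Omega)$ and the functions
\begin{equation}\label{defXh}
u_3:=(U_X)_3,\qquad u^1:=q_X-(y\cdot\nabla')\xi'
\end{equation}
belong to $L^2(\Omega;H^1_\#(Y))$. We also write $u_\alpha:=\xi_\alpha$. In these variables, the condition that $z$ vanishes on $D$ reads
$$
u_3=\xi_3-y\cdot\partial_3u',\qquad u^1=\vartheta y^R-(y\cdot\nabla')u'\qquad\text{in }\Omega\times D,
$$
and the strain in the matrix is
$$
\cE X=\big[\operatorname{sym}\nabla'u'+E^yu^1;\ \nabla_yu_3+\partial_3u';\ 0\big]\qquad\text{in }\Omega\times(Y\setminus D).
$$

\begin{thm}\label{thmhom}
There is a unique $X\in\cX^h$ such that
\begin{equation}\label{limhom}
\int_{\Omega\times Y}\Cbb\,\cE X\cdot\cE\bar X=\int_{\Omega\times Y}f\cdot U_{\bar X}\qquad\forall\bar X\in\cX^h .
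\end{equation}
The solutions of \eqref{hompb} satisfy $\eps u^\eps_\alpha\weak u_\alpha$ in $H^1(\Omega)$. Moreover, in the sense of strong two-scale convergence,
\begin{gather*}
\eps\nabla'u^\eps_\alpha\to\nabla'u_\alpha+\nabla_yu^1_\alpha,\qquad u^\eps_3\to u_3,\\
\chi_{F_\eps}Eu^\eps\to\chi_D\,\cE X,\qquad
\eps\chi_{M_\eps}Eu^\eps\to\chi_{Y\setminus D}\,\cE X .
\end{gather*}
\end{thm}

\begin{rem}\label{remhom}
This is \cite[Theorem 3.5]{PS}, where the first two of the four two-scale limits are only weak. Again we have normalized $w$. The space printed in \cite{PS} imposes two further conditions:
$$
u_3(\cdot,y)\in L^2(\omega;H^1_0(I))\ \text{ also for a.e. }y\notin D,\qquad
u^1_\alpha\in L^2(\omega\times D;H^1_0(I)).
$$
They must be dropped, because the limit can violate both (Remark \ref{example}). They do hold on the dense subspace of $\cX^h$ used in Section \ref{hom}. Hence, whenever the problem printed in \cite{PS} has a solution, that solution is the one above.
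\end{rem}

\section{\bf The rod problem: proof of the main result}\label{rod}

We let all fields depend on a passive parameter in a set $A$. For the rod, $A$ is a single point of unit mass. In Section \ref{hom}, $A=\omega$. Norms without a subscript are those of $L^2(A\times Q)$.

For $\varphi\in L^2(A;H^1_{dd}(Q))$ define $m$ and $q$ by
$$
\varphi'=m+\eps q,\qquad m=\frac1{|D|}\int_D\varphi'\,dy .
$$
Thus $m$ does not depend on $y$, the field $q$ has zero mean on $D$, and both vanish at the ends of $I$. We collect the quantities of interest in
$$
J_\eps\varphi=(\varphi',\ \varphi_3,\ q,\ \cE_\eps\varphi),\qquad
JX=(\xi',\ (U_X)_3,\ q_X,\ \cE X).
$$
Both are elements of the Hilbert space
$$
\cH=L^2\big(A;\ H^1(Q)^2\times L^2(I;H^1(S))\times L^2(I;H^1(S))^2\times L^2(Q)^{3\times3}\big).
$$

By the Poincar\'e--Wirtinger inequality, $\nabla_y$ maps $H^1_m(D)$ isomorphically onto a closed subspace of $L^2(D)^2$. Let $P$ be the orthogonal projection of $L^2(D)^2$ whose kernel is this space of gradients. We apply $P$ in the variable $y$, after restriction to $D$. Note that $Py^R\ne0$, because $\operatorname{curl}y^R=2$.

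We shall use two identities. The first is immediate:
\begin{equation}\label{soft}
\eps E^\eps\varphi=\big[E^yq;\ \nabla_y\varphi_3+\partial_3\varphi';\ \eps\partial_3\varphi_3\big].
\end{equation}
Next, the middle block of $E^\eps\varphi$ is $s=\partial_3q+\eps^{-1}\nabla_y(\varphi_3+y\cdot\partial_3m)$. The singular term is a gradient, so
\begin{equation}\label{key}
\partial_3Pq=Ps\qquad\text{in }F .
\end{equation}

\begin{lem}\label{est}
For all $\varphi\in L^2(A;H^1_{dd}(Q))$ we have $\|J_\eps\varphi\|_{\cH}\le C\|\cE_\eps\varphi\|$.
\end{lem}

\begin{proof}
It suffices to argue at a fixed value of the parameter. Put $\delta=\|\cE_\eps\varphi\|_{L^2(Q)}$. Since $|E\varphi|\le|E^\eps\varphi|$, Korn's inequality on the clamped cylinder $F$ gives $\|\varphi\|_{H^1(F)}\le C\delta$. Together with \eqref{key} and Poincar\'e's inequality on $I$, this yields
\begin{equation}\label{fiber}
\|m\|_{H^1(I)}+\|\varphi_3\|_{L^2(F)}+\|Pq\|_{L^2(F)}\le C\delta .
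\end{equation}
Extend $\varphi$ by zero to $S\times\R$, and set $V(y,t)=(q,\varphi_3)(y,\eps t)$. By \eqref{soft},
$$
EV(y,t)=\big(\eps E^\eps\varphi-[0;\,\partial_3m;\,0]\big)(y,\eps t).
$$
On $S\times(0,1)$ consider the seminorm
$$
N(V)=\|V_3\|_{L^2(D\times(0,1))}+\|PV'\|_{L^2(D\times(0,1))}+\Big\|\int_DV'\,dy\Big\|_{L^2(0,1)} .
$$
If $V$ is rigid and $N(V)=0$, the first term forces $V=(c+\theta y^R,0)$ with constant $c$ and $\theta$. The second term then gives $\theta=0$, and the third gives $c=0$. So \eqref{korn} holds on $S\times(0,1)$ and, with the same constant, on all its translates $S\times(k,k+1)$. Square these inequalities, sum over $k\in\mathbb Z$, and return to $x_3=\eps t$. By \eqref{fiber} and $\int_Dq\,dy=0$, we get
$$
\|(q,\varphi_3)\|_{L^2(I;H^1(S))}+\eps\|\partial_3q\|_{L^2(Q)}\le C\delta .
$$
Finally, $\varphi'=m+\eps q$ gives $\|\varphi'\|_{H^1(Q)}\le C\delta$.
\end{proof}

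\begin{lem}\label{ident}
If $J_\eps\varphi^\eps$ converges weakly in $\cH$, then its limit is $JX$ for some $X\in L^2(A;\cX)$.
\end{lem}

\begin{proof}
Call the limit $(\xi',U_3,q,e)$, and write $\varphi^{\eps\prime}=m^\eps+\eps q^\eps$. Since $\eps q^\eps\to0$, the field $\xi'$ does not depend on $y$, and its components lie in $L^2(A;H^1_0(I))$.

By \eqref{soft}, $\eps E^\eps\varphi^\eps$ tends in the sense of distributions to
$$
G=[E^yq;\ \nabla_yU_3+\partial_3\xi';\ 0].
$$
But $\eps E^\eps\varphi^\eps$ equals $\cE_\eps\varphi^\eps$ in $M$ and $\eps\cE_\eps\varphi^\eps$ in $F$. Hence $e=G$ in $M$ and $G=0$ in $F$. As $q$ has zero mean on $D$, the latter means that
$$
q=\vartheta y^R,\qquad U_3=\xi_3-y\cdot\partial_3\xi'\qquad\text{in }F,
$$
for some $\vartheta,\xi_3\in L^2(A\times I)$. Set $z=(q-\vartheta y^R,\ U_3-\xi_3+y\cdot\partial_3\xi')$. Then $z\in L^2(A\times I;Z)$, and $e=[E^yz';\nabla_yz_3;0]$ in $M$.

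It remains to identify $e=[B;s;c]$ in $F$. The functions $\varphi^\eps_3$ are bounded in $L^2(A\times D;H^1_0(I))$. So $U_3$ lies in this space, and $c=\partial_3U_3$. Since $1,y_1,y_2$ are linearly independent on $D$, it follows that $\xi_3$ and $\partial_3\xi_\alpha$ lie in $L^2(A;H^1_0(I))$. In particular, $\xi_\alpha\in L^2(A;H^2_0(I))$.

By \eqref{key}, $Pq^\eps$ is bounded in $L^2(A\times D;H^1_0(I))^2$ as well, and its limit is $\vartheta Py^R$. Since $Py^R\ne0$, we get $\vartheta\in L^2(A;H^1_0(I))$. The limit of \eqref{key} is $P(s-\partial_3\vartheta\,y^R)=0$. That is, $s=\partial_3\vartheta\,y^R+\nabla_yv$ with $v\in L^2(A\times I;H^1_m(D))$.

Finally, subtracting a plane rigid displacement in each cross-section, we can write $\eps^{-2}E^y\varphi^{\eps\prime}=E^yw^\eps$ in $F$, with $w^\eps\in L^2(A\times I;W)$. By \eqref{korn} on $D$, the sequence $w^\eps$ is bounded in this space. Any weak limit point $w$ satisfies $B=E^yw$.
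\end{proof}

\begin{lem}\label{conv}
Let $V_\eps\subset L^2(A;H^1_{dd}(Q))$ and $\cX_0\subset L^2(A;\cX)$ be linear subspaces with the following properties.
\begin{itemize}
\item[(a)] If $\varphi^\eps\in V_\eps$ and $J_\eps\varphi^\eps\weak JX$ along a subsequence, then $X\in\cX_0$.
\item[(b)] For each $X$ in a subset of $\cX_0$ that is dense with respect to $\|JX\|_{\cH}$, there are $\varphi^\eps\in V_\eps$ with $J_\eps\varphi^\eps\to JX$.
\end{itemize}
Let $\Cbb_\eps$ be elasticity tensors on $A\times Q$ with uniform bounds, and let $\Cbb_\eps\to\Cbb$ and $f_\eps\to f$ in $L^2(A\times Q)$. Suppose that $u^\eps\in V_\eps$ satisfies
\begin{equation}\label{abs}
\int_{A\times Q}\Cbb_\eps\,\cE_\eps u^\eps\cdot\cE_\eps\varphi=\int_{A\times Q}f_\eps\cdot\varphi\qquad\forall\varphi\in V_\eps .
\end{equation}
Then there is a unique $X\in\cX_0$ such that
\begin{equation}\label{abslim}
\int_{A\times Q}\Cbb\,\cE X\cdot\cE\bar X=\int_{A\times Q}f\cdot U_{\bar X}\qquad\forall\bar X\in\cX_0,
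\end{equation}
and $J_\eps u^\eps\to JX$ strongly in $\cH$.
\end{lem}

\begin{proof}
The distance to $J_\eps V_\eps$ is a $1$-Lipschitz function on $\cH$, so (b) extends to every $X\in\cX_0$. By dominated convergence, $\Cbb_\eps G_\eps\to\Cbb G$ in $L^2$ whenever $G_\eps\to G$ in $L^2$.

Taking $\varphi=u^\eps$ in \eqref{abs} and using Lemma \ref{est}, we see that $J_\eps u^\eps$ is bounded. By Lemma \ref{ident} and (a), each of its weak limit points is $JX$ with $X\in\cX_0$. Testing \eqref{abs} with the sequences in (b) shows that $X$ solves \eqref{abslim}.

For uniqueness it is enough to check that $\cE X=0$ implies $X=0$. In $F$, the first block gives $w=0$ and the last gives $\xi=0$. Applying $P$ to the middle block gives $\vartheta=0$, and then $v=0$. On $S$, the field $z'$ is rigid and $z_3$ is constant. Both vanish on $D$, so $z=0$.

Thus the whole sequence $J_\eps u^\eps$ converges weakly to $JX$. Take $\varphi^\eps$ as in (b) for this $X$, and put $\psi^\eps=u^\eps-\varphi^\eps$. Then $J_\eps\psi^\eps\weak0$, and by \eqref{abs}
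$$
\lambda\|\cE_\eps\psi^\eps\|^2\le\int_{A\times Q}f_\eps\cdot\psi^\eps-\int_{A\times Q}\Cbb_\eps\,\cE_\eps\varphi^\eps\cdot\cE_\eps\psi^\eps\longrightarrow0 .
$$
Lemma \ref{est} now gives $J_\eps\psi^\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrod}]
Apply Lemma \ref{conv} with $A$ a point, $V_\eps=H^1_{dd}(Q)$ and $\cX_0=\cX$. Only (b) needs proof. By density, we may assume that $v,w,z$ are finite sums of products of a function in $C^\infty_c(I)$ and a function of $y$. For $v$ and $w$, extend the latter functions to $H^1(S)$. Set
\begin{equation}\label{test}
\varphi^\eps=U_X+\eps(q_X,v)+\eps^2(w,0)\in H^1_{dd}(Q).
\end{equation}
Then $q^\eps=q_X+\eps w$, and the first three entries of $J_\eps\varphi^\eps$ converge to those of $JX$. The convergence of the strain in $M$ follows from \eqref{soft}. In $F$, where $z=0$, we have
\begin{equation}\label{testF}
E^\eps\varphi^\eps=\cE X+\eps\,[0;\ \partial_3w;\ \partial_3v].
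\end{equation}
This proves (b). The convergences in the theorem are contained in $J_\eps u^\eps\to JX$.
\end{proof}

\section{\bf The homogenization problem: proof of the main result}\label{hom}

Take $A=\omega$ and $S=Y$, and identify $A\times Q$ with $\Omega\times Y$. Let $a_\eps=a_\eps(x')$ be the center of the cell containing $x'$. The unfolding operator
$$
(T_\eps g)(x,y)=g(a_\eps+\eps y,x_3)
$$
preserves products and integrals. In particular, it is an isometry of $L^2(\Omega)$ into $L^2(\Omega\times Y)$. We recall two standard facts \cite{CDG}, with their proofs.

\begin{lem}\label{unf}
{\rm(i)} If $\psi\in L^2(\Omega;C_\#(Y))$, then $T_\eps[\psi(x,x'/\eps)]\to\psi$ in $L^2(\Omega\times Y)$.

{\rm(ii)} If $T_\eps g^\eps\to g$ in $L^2(\Omega\times Y)$, then $g^\eps$ two-scale converges strongly to $g$.
\end{lem}

\begin{proof}
Part (i) is clear for uniformly continuous $\psi$. It extends by density, since $\|\psi(x,x'/\eps)\|_{L^2(\Omega)}\le\|\psi\|_{L^2(\Omega;C_\#(Y))}$. In (ii), two-scale convergence follows from (i). If $h^\eps$ two-scale converges to $h$, then it converges weakly in $L^2(\Omega)$ and is therefore bounded. By (i) and density, $T_\eps h^\eps\weak h$. Hence $\int g^\eps h^\eps=\int T_\eps g^\eps\,T_\eps h^\eps\to\int gh$.
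\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhom}]
Let $V_\eps$ be the space of fields $\varphi=T_\eps(\eps\phi',\phi_3)$ with $\phi\in H^1_{dd}(\Omega)$. For such a field, the chain rule gives
\begin{equation}\label{chain}
E^\eps\varphi=T_\eps E\phi,\qquad \nabla_yq=T_\eps(\eps\nabla'\phi'),\qquad \partial_3\varphi'=T_\eps(\eps\partial_3\phi').
\end{equation}
Therefore $\tilde u^\eps=T_\eps(\eps u^{\eps\prime},u^\eps_3)$ solves \eqref{abs}, with $\Cbb_\eps=T_\eps[\Cbb(x,x'/\eps)]$ and $f_\eps=T_\eps[f(x,x'/\eps)]$. These data converge by Lemma \ref{unf}(i). We check the hypotheses of Lemma \ref{conv} for $\cX_0=\cX^h$.

\smallskip
\emph{Condition {\rm(a)}.} Fix $\beta$, and let the superscript $\pm$ denote the trace on the side $y_\beta=\pm\frac12$ of $Y$. If $x$ and $x+\eps e_\beta$ lie in $\Omega$, their cells share a side, so $\varphi^{\eps,+}(x)=\varphi^{\eps,-}(x+\eps e_\beta)$. For the first two components, this reads
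$$
\frac{m^\eps(x+\eps e_\beta)-m^\eps(x)}{\eps}=q^{\eps,+}(x)-q^{\eps,-}(x+\eps e_\beta).
$$
The traces of $\varphi^\eps_3$ and $q^\eps$ converge weakly in $L^2$, and $m^\eps\weak\xi'$. Moving the shift onto a smooth, compactly supported test function and passing to the limit, we find
$$
(U_X)_3^+=(U_X)_3^-,\qquad \partial_\beta\xi'=q_X^+-q_X^- .
$$
Hence $\partial_\beta\xi'\in L^2(\Omega)^2$, and the functions \eqref{defXh} are periodic. So $X\in\cX^h$.

\smallskip
\emph{Condition {\rm(b)}.} Choose $\eta\in C^\infty_c(Y;[0,1])$ equal to $1$ on $D$, and let $p(y)=\eta(y)y$. For $X\in\cX^h$, define $\zeta$ by
$$
u^1=\vartheta p^R-(p\cdot\nabla')\xi'+\zeta',\qquad u_3=\xi_3-p\cdot\partial_3\xi'+\zeta_3 .
$$
Then $\zeta\in L^2(\Omega;Z\cap H^1_\#(Y)^3)$, and
\begin{equation}\label{qX}
q_X=((y-p)\cdot\nabla')\xi'+\vartheta p^R+\zeta' .
\end{equation}
Conversely, every choice of $\xi,\vartheta,v,w,\zeta$ in their respective spaces defines an element $X$ of $\cX^h$, and $JX$ depends continuously on this choice. So we may approximate these fields separately.

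Let $\mathcal D$ be the set of functions in $C^\infty(\bar\Omega)$ that vanish near $x_3=0$ and $x_3=\ell$. It is dense in $L^2(\Omega)$, in $L^2(\omega;H^1_0(I))$ and in $H^1(\Omega)\cap L^2(\omega;H^2_0(I))$. To see this, extend by zero in $x_3$, contract slightly in $x_3$ about $\ell/2$, dilate slightly in $x'$, and mollify. We may thus assume that $\xi_i,\vartheta\in\mathcal D$, and that $v,w,\zeta$ are finite sums of products of a function in $\mathcal D$ and a function of $y$. For $v$ and $w$, extend the latter functions to $H^1_0(Y)$. Extend $p,v,w,\zeta$ periodically. The field
$$
\Psi^\eps(x',x_3,y)=(\xi',u_3)+\eps(\vartheta p^R+\zeta',v)+\eps^2(w,0)
$$
is smooth in $x$ and periodic in $y$. Hence $\Psi^\eps(x'-\eps p(x'/\eps),x_3,x'/\eps)$ belongs to $H^1_{dd}(\Omega)$; note that $x'-\eps p(x'/\eps)$ stays in the cell of $x'$. Its unfolding
$$
\varphi^\eps(x,y)=\Psi^\eps\big(a_\eps+\eps(y-p(y)),\,x_3,\,y\big)
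$$
therefore belongs to $V_\eps$.

For $y\in D$ we have $p(y)=y$, so there $\varphi^\eps$ is exactly the field \eqref{test} built from $X(a_\eps)\in\cX$. By \eqref{testF}, $E^\eps\varphi^\eps\to\cE X$ in $L^2(\Omega\times D)$. Moreover, $m^\eps=\xi'(a_\eps,x_3)$.

On the whole cell, smoothness in $x$ gives $\varphi^{\eps\prime}\to\xi'$ in $L^2(\omega;H^1(Q))$ and $\varphi^\eps_3\to u_3$ in $L^2(\Omega;H^1(Y))$, with $\partial_3\varphi^\eps_3$ bounded in $L^2$. By Taylor's formula and \eqref{qX},
$$
q^\eps=\frac{\xi'(a_\eps+\eps(y-p),x_3)-\xi'(a_\eps,x_3)}{\eps}+\vartheta p^R+\zeta'+O(\eps)\longrightarrow q_X
$$
in $L^2(\Omega;H^1(Y))$. The convergence of the strain in the matrix now follows from \eqref{soft}. This proves (b).

\smallskip
Lemma \ref{conv} gives the unique solution $X$ of \eqref{limhom}, together with $J_\eps\tilde u^\eps\to JX$. Since $\nabla_yq_X=\nabla'u'+\nabla_yu^1$, the four strong two-scale limits follow from \eqref{chain} and Lemma \ref{unf}(ii). Also by \eqref{chain}, $\eps u^\eps_\alpha$ is bounded in $H^1(\Omega)$. It two-scale converges to $u_\alpha(x)$, so it converges weakly to $u_\alpha$ in $H^1(\Omega)$.
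\end{proof}

The following example plays no part in the proofs. It justifies the choice of $\cX^h$.

\begin{rem}\label{example}
We construct data for which the limit violates both conditions in Remark \ref{remhom}. Take $b,h\in C^\infty_c(r,\frac12)$ with $\int b=1$ and $dh/dy_1=1$ on $\operatorname{supp}b$. Put $B(y_1)=\int_{-1/2}^{y_1}b$. With $0\ne\kappa\in C^\infty_c(0,\ell/4)$, let
$$
g(x)=\kappa(x_3)\sum_{k\ge1}k^{-2}4^{-k}\cos(4^k\pi x_1/\ell)\cos(2^kx_3).
$$
Then $\partial_1g$, $\partial_3g$ and $\partial_3^2g$ are bounded and continuous. By orthogonality in $x_1$, however, $\partial_1\partial_3g\notin L^2(\Omega)$. Define $X_0,X_1\in\cX^h$ by their nonzero entries:
\begin{align*}
X_0:&\quad \xi_3=x_3(\ell-x_3),\quad z_3=h(y_1);\\
X_1:&\quad \xi_1=g,\quad z_1=B(y_1)\partial_1g,\quad z_3=B(y_1)\partial_3g .
\end{align*}
Let $f=(0,0,\rho(y)-\frac12\,d^2h/dy_1^2)$, where $\rho\in C^\infty_c(D)$ is radial and $\int\rho=2|D|$. Integration by parts shows that $X_0$ solves \eqref{limhom} for this load and $\Cbb={\rm Id}$.

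Put $X=X_0+\tau X_1$, $e=\cE X$ and $e^0=\cE X_0$. Then $|e-e^0|\le C\tau|e^0|$ pointwise. For small $\tau>0$, define
$$
\Cbb={\rm Id}-\frac{e\otimes e}{e\cdot e}+\frac{e^0\otimes e^0}{e\cdot e^0}\quad\text{where }e\ne e^0,
\qquad \Cbb={\rm Id}\quad\text{elsewhere}.
$$
This tensor is symmetric, uniformly close to ${\rm Id}$, and satisfies $\Cbb e=e^0$. It is periodic, and it is continuous except across $\partial D$. In a thin collar outside $D$ we have $e=e^0=0$, so we may interpolate there to make $\Cbb$ continuous while keeping $\Cbb e=e^0$. For these data, the solution of \eqref{limhom} is $X$. But $u_3=h(y_1)\not\equiv0$ at $x_3=\ell$, and $\partial_3u^1_1=-\tau y_1\partial_1\partial_3g\notin L^2(\Omega\times D)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} G. Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. 23 (1992), 1482--1518.

\bibitem{ABP} G. Anzellotti, S. Baldo, D. Percivale, \emph{Dimension reduction in variational problems, asymptotic development in $\Gamma$-convergence and thin structures in elasticity}, Asymptotic Anal. 9 (1994), 61--100.

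\bibitem{Be} M. Bellieud, \emph{Torsion effects in elastic composites with high contrast}, SIAM J. Math. Anal. 41 (2009/10), 2514--2553.

\bibitem{BB} M. Bellieud, G. Bouchitt\'e, \emph{Homogenization of a soft elastic material reinforced by fibers}, Asymptot. Anal. 32 (2002), 153--183.

\bibitem{BG} M. Bellieud, I. Gruais, \emph{Homogenization of an elastic material reinforced by very stiff or heavy fibers. Non-local effects. Memory effects}, J. Math. Pures Appl. 84 (2005), 55--96.

\bibitem{CS} H. Charef, A. Sili, \emph{The effective equilibrium law for a highly heterogeneous elastic periodic medium}, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 507--561.

\bibitem{CVZ} K. Cherednichenko, I. Vel\v{c}i\'c, J. \v{Z}ubrini\'c, \emph{Operator-norm resolvent estimates for thin elastic periodically heterogeneous rods in moderate contrast}, arXiv:2112.06265.

\bibitem{CDG} D. Cioranescu, A. Damlamian, G. Griso, \emph{The periodic unfolding method in homogenization}, SIAM J. Math. Anal. 40 (2008), 1585--1620.

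\bibitem{CK} S. Cooper, I. Kamotski, \emph{Quantitative high-contrast homogenisation of composite media with highly anisotropic fibres}, arXiv:2611.18354.

\bibitem{EKR} D. Engl, C. Kreisbeck, A. Ritorto, \emph{Asymptotic analysis of deformation behavior in high-contrast fiber-reinforced materials: Rigidity and anisotropy}, arXiv:2105.03971.

\bibitem{Gr} G. Griso, \emph{Decompositions of displacements of thin structures}, J. Math. Pures Appl. 89 (2008), 199--223.

\bibitem{GMO} G. Griso, A. Migunova, J. Orlik, \emph{Homogenization via unfolding in domains separated by the thin layer of the thin beams}, arXiv:1511.04620.

\bibitem{Mo} U. Mosco, \emph{Convergence of convex sets and of solutions of variational inequalities}, Adv. Math. 3 (1969), 510--585.

\bibitem{MS} F. Murat, A. Sili, \emph{Comportement asymptotique des solutions du syst\`eme de l'\'elasticit\'e lin\'earis\'ee anisotrope h\'et\'erog\`ene dans des cylindres minces}, C. R. Acad. Sci. Paris S\'er. I 328 (1999), 179--184.

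\bibitem{OSY} O. A. Oleinik, A. S. Shamaev, G. A. Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, Amsterdam, 1992.

\bibitem{PS} R. Paroni, A. Sili, \emph{Non-local effects by homogenization or 3D--1D dimension reduction in elastic materials reinforced by stiff fibers}, J. Differential Equations 260 (2016), 2026--2059. Statements and numbering refer to the March 2015 version, arXiv:1503.07453.

\bibitem{PiS} C. Pideri, P. Seppecher, \emph{A second gradient material resulting from the homogenization of an heterogeneous linear elastic medium}, Contin. Mech. Thermodyn. 9 (1997), 241--257.

\end{thebibliography}

\end{document}
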